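\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{prop*}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\fbar}{\overline f}
\newcommand{\dbar}{\overline d}
\newcommand{\sbar}{\overline s}
\newcommand{\eps}{\varepsilon}

\title{The complexity threshold of every Kakutani equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least lower growth rate of word complexity at which a subshift can carry a given even Kakutani equivalence class is determined, at every subexponential scale, by Ratner's invariant. The minimum is attained by a strictly ergodic subshift on two letters. The corresponding result for isomorphism gives a Jewett--Krieger theorem for lower slow entropy. We also show that new Kakutani classes emerge at every scale, solving a problem of Kanigowski, Vinhage, and Wei.
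\end{abstract}

\maketitle

\section{Complexity and the realization of measurable systems}

\subsection{How many words does a system need?}
Write $P_X(n)$ for the number of words of length $n$ in a subshift $X$. How slowly can $P_X$ grow if $X$ is to carry a prescribed measurable system? For exponential growth the answer is classical. A subshift carrying an ergodic system of finite entropy $h$ has topological entropy at least $h$, and by Krieger's form of the Jewett--Krieger theorem~\cite{Jew,Kri}, some strictly ergodic subshift achieves this bound. When $h=0$, this says nothing about the rate of growth.

The known thresholds in zero entropy lie at the bottom of the range. Ferenczi~\cite{Fer} proved that minimal subshifts with $P_X(n)=O(n)$ carry only systems of finite rank. These are loosely Bernoulli, and so they lie in a single Kakutani class~\cite{Kat,ORW}. Cyr, Johnson, Kra, and \c{S}ahin~\cite{CJKS} showed that this is sharp. For any non-decreasing subexponential sequence with $p_n/n\to\infty$, they modified Feldman's example~\cite{Fel} to obtain a minimal subshift with $\liminf P_X(n)/p_n=0$ carrying two Kakutani inequivalent measures. Linear growth is also the threshold for having infinitely many ergodic measures~\cite{CK} and for mixing~\cite{Cre}.

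In each of these constructions the growth rate is given and a system is built to fit it. They leave open which systems, and which Kakutani classes, are available at a given rate. For instance, they do not say how many words are needed for the class of the Cartesian square of the horocycle flow, which is not loosely Bernoulli~\cite{Rat79}. We determine the threshold for every class.

\subsection{Three ways of counting names}
By a {\em system} we mean an invertible measure preserving transformation $T$ of a nonatomic Lebesgue probability space $(\Omega,\mu)$ with finitely many ergodic components $\Omega_1,\dots,\Omega_d$. The main case is $d=1$. Allowing $d>1$ lets us place several measures on one subshift. A {\em partition} is a measurable map $\CP$ from $\Omega$ to a finite alphabet, and the {\em name} of length $n$ of a point $\omega$ is the word $\CP(\omega)\CP(T\omega)\cdots\CP(T^{n-1}\omega)$.

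A {\em match} of size $M$ between words $x$ and $y$ is a sequence of pairs $(i_s,j_s)_{s=1}^M$, strictly increasing in both coordinates, with $x_{i_s}=y_{j_s}$. For words of length $n$ we use three distances of the form $1-M/n$, where $M$ is the largest size of a match of a given kind:
\begin{itemize}
\item for the Hamming distance $\dbar$, we require $j_s=i_s$;
\item for the {\em sliding distance} $\sbar$, we require $j_s-i_s$ to be constant;
\item for the Feldman--Katok distance $\fbar$, we allow all matches.
\end{itemize}
For $\rho\in\{\dbar,\sbar,\fbar\}$, let $K^\rho_T(n,\CP,\eps)$ be the least number of closed $\rho$-balls of radius $\eps$ needed to cover the names of length $n$ of a set of measure at least $1-\eps$.

A {\em scale} is a sequence $u(n)\to\infty$ with $u(n)/n\to0$ such that, for large $n$, $u(n)$ is non-decreasing and $u(n)/n$ is non-increasing. It is {\em slowly varying} if $u(2n)/u(n)\to1$. Thus $\log\log n$ and $\log n$ are slowly varying scales, and $n^\alpha$ is a scale for $0<\alpha<1$. Set
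$$
e_\rho(T,u)=\sup_{\CP,\,\eps}\ \liminf_{n\to\infty}\frac{\log K^\rho_T(n,\CP,\eps)}{u(n)},
\qquad
c(X,u)=\liminf_{n\to\infty}\frac{\log\big(P_X(n)/n\big)}{u(n)}.
$$
Then $e_{\fbar}$ is Ratner's invariant~\cite{Rat81} in discrete time, and $e_{\dbar}$ is the lower slow entropy of Katok and Thouvenot~\cite{KT} for the family $\exp(tu(n))$; see also~\cite{Fer2}.

\subsection{The thresholds}
Ergodic systems $(T,\mu)$ and $(S,\nu)$ are {\em Kakutani equivalent} if they have isomorphic induced maps $T_A$ and $S_B$. The equivalence is {\em even} if this can be arranged with $\mu(A)=\nu(B)$. A subshift $X$ {\em carries} $T$ up to a given equivalence relation if it has ergodic measures $\nu_1,\dots,\nu_d$ with $(X,\sigma,\nu_i)$ equivalent to $T|_{\Omega_i}$. It is a {\em model} of $T$ if, in addition, it is a minimal subshift of $\{0,1\}^\Z$, the $\nu_i$ are distinct, and there are no other ergodic measures. In particular, a model of an ergodic system is strictly ergodic. Our main result is a variational principle for Ratner's invariant.

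\begin{theorem}\label{thm:kak}
Let $T$ be a system and let $u$ be a scale. Every subshift $X$ that carries $T$ up to even Kakutani equivalence satisfies
$$
c(X,u)\ge e_{\fbar}(T,u).
$$
If $e_{\fbar}(T,u)<\infty$, then $T$ has a model up to even Kakutani equivalence for which equality holds. If $u$ is slowly varying, the word ``even'' may be omitted.
\end{theorem}

For example, the least value of $\liminf\log P_X(n)/\log n$ in a Kakutani class is $1+e_{\fbar}(T,\log)$. For isomorphism, the role of $\fbar$ is played by the sliding distance.

\begin{theorem}\label{thm:iso}
Let $T$ be a system, and let $u$ be a scale that either is slowly varying or satisfies $u(n)/\log n\to\infty$. Every subshift $X$ that carries $T$ up to isomorphism satisfies $c(X,u)\ge e_{\sbar}(T,u)$. If $e_{\sbar}(T,u)<\infty$, then $T$ has a model up to isomorphism for which equality holds. When $u(n)/\log n\to\infty$, we have $e_{\sbar}(T,u)=e_{\dbar}(T,u)$.
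\end{theorem}

The variational principle is known to fail for slow entropy (see~\cite{KKW,CV}). Theorem~\ref{thm:iso} shows that at a superpolynomial scale, every ergodic system of finite lower slow entropy has a strictly ergodic symbolic model in which it holds.

In the polynomial range we obtain a finer criterion, in the terms used in~\cite{CJKS}.

\begin{theorem}\label{thm:rate}
Let $(p_n)$ be positive and non-decreasing with $p_{2n}=O(p_n)$. A system $T$ is carried, up to Kakutani equivalence, by a subshift with $\liminf P_X(n)/p_n=0$ if and only if
\begin{equation}\label{eq:rate}
\liminf_{n\to\infty}\frac{n\,K_T^{\fbar}(n,\CP,\eps)}{p_n}=0\qquad\text{for all $\CP$ and all $\eps>0$.}
\end{equation}
The subshift can then be taken to be a model of $T$ up to even Kakutani equivalence. The same statements hold for isomorphism, with $\sbar$ in place of $\fbar$.
\end{theorem}

The emergence of new Kakutani classes, found in~\cite{CJKS} just above linear growth, in fact takes place at every scale.

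\begin{theorem}\label{thm:every}
For every scale $u$ there is an ergodic system $T$ with
$$1\le e_{\fbar}(T,u)\le e_{\sbar}(T,u)\le2.$$
If $u$ is slowly varying, both invariants equal $1$.
\end{theorem}

Taking $u=t\log n$ shows that every exponent $1+t>1$ is the threshold of some Kakutani class. Theorem~\ref{thm:every} also solves Problem~1 of Kanigowski, Vinhage, and Wei~\cite{KVW}, which asks for a flow with finite nonzero Ratner invariant at each slowly varying scale (see Section~\ref{sec:cons}). We record two further consequences.

\begin{cor}\label{cor:low}
Suppose that $p_n/n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Every rank one system is isomorphic to a strictly ergodic subshift satisfying $\liminf P_X(n)/p_n=0$.
\item Some minimal subshift with $\liminf P_X(n)/p_n=0$ has exactly two ergodic measures. One gives an irrational rotation, and the other gives a zero entropy system that is not loosely Bernoulli.
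\end{enumerate}
\end{cor}

Part (i) should be compared with Ferenczi's bound $\liminf P_X(n)/n^2\le1/2$ for the usual rank one subshifts~\cite{Fer}. It cannot be improved to linear complexity, since that is incompatible with mixing~\cite{Cre}. Part (ii) contains the main theorem of~\cite{CJKS}.

\begin{cor}\label{cor:unip}
Let $\exp(tU)$ be an ergodic unipotent flow on a compact quotient of a semisimple linear Lie group. Let $GR(U)=\frac12\sum_i m_i(m_i+1)$, where the Jordan blocks of $\operatorname{ad}_U$ have sizes $m_i+1$. Among the subshifts over which this flow can be represented measurably as a special flow, the minimum of $\liminf\log P_X(n)/\log n$ is $GR(U)-2$. For the $k$-th Cartesian power of the horocycle flow of a compact hyperbolic surface, it is $3k-2$.
\end{cor}

All of these statements concern the lower growth rate of $P_X$. We show in the Appendix that Theorem~\ref{thm:iso} becomes false if $\liminf$ is replaced by $\limsup$.

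\subsection{Guide to the paper}
Section~\ref{sec:background} collects preliminaries. The lower bounds, which are elementary and have Hamming versions in~\cite{Fer2,KT}, are proved in Section~\ref{sec:lower}.

The difficulty lies in attaining them. Covering numbers control approximate names of most points, while $P_X$ counts exact names of all points. The usual remedy is to cut orbits into blocks of length $n$ and replace each name by the center of a ball. This can square the count, because a window of length $n$ meets two blocks. In Section~\ref{sec:round} we avoid the loss by rounding much shorter blocks, using a sparse partition of the space of names. In Section~\ref{sec:construction} we turn the rounded names into a subshift, and in Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:kak}--\ref{thm:rate}. Theorem~\ref{thm:every} and the corollaries are proved in Section~\ref{sec:every}.

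\section{Background}\label{sec:background}

\subsection{Symbolic systems}
A subshift is a nonempty closed subset $X$ of $\mathcal A^\Z$, with $\mathcal A$ finite, that is invariant under the shift $\sigma$. Its set of words of length $n$ is $\CL_n(X)$. Words are indexed from $0$, subwords consist of consecutive letters, and $|w|$ is the length of $w$. If $X$ is infinite then $P_X(n)>n$, by~\cite{MH}. Throughout, $0<\eps<1$.

\subsection{Covering numbers}
Each of the three classes of matches is closed under inversion and composition, so $\fbar\le\sbar\le\dbar$ are metrics. An $\sbar$-ball is covered by the $\dbar$-balls of the same radius about the cyclic rotations of its center. Hence
\begin{equation}\label{eq:compare}
K_T^{\fbar}(n,\CP,\eps)\le K_T^{\sbar}(n,\CP,\eps)\le K_T^{\dbar}(n,\CP,\eps)\le nK_T^{\sbar}(n,\CP,\eps).
\end{equation}
Each covering number of $T$ is at most the sum of those of its ergodic components.

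If a match leaves at most $U$ letters of each word unmatched, then
\begin{equation}\label{eq:drift}
s-1\le i_s,\,j_s\le s-1+U\qquad\text{for all }s.
\end{equation}
In particular it moves at most $2U$ positions out of any interval. So if $x',y'$ are the restrictions of words $x,y$ of length $n$ to a common interval of length $\ell$, then
\begin{equation}\label{eq:restrict}
\rho(x',y')\le 3(n/\ell)\,\rho(x,y)
\end{equation}
for each of the three metrics. It follows that
\begin{equation}\label{eq:mono}
K_T^\rho(n',\CP,\eps)\le K_T^\rho(n,\CP,\eps/6)\qquad\text{for }n/2\le n'\le n.
\end{equation}

\begin{lemma}\label{lem:subwords}
The subwords of length $n$ of $r$ words of length at most $L$ can be covered by $r\lceil 2L/(\eps n)\rceil$ $\sbar$-balls of radius $\eps/2$. If these subwords include the $\CP'$-names of length $n$ of a set of measure at least $1-\eps/2$, and $\mu(\CP\ne\CP')\le\eps^2/4$, then
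$$K_T^{\sbar}(n,\CP,\eps)\le r\lceil 2L/(\eps n)\rceil.$$
\end{lemma}
\begin{proof}
Two subwords of one word whose starting positions differ by at most $\eps n/2$ are at $\sbar$-distance at most $\eps/2$. This gives the first statement. By Markov's inequality, the $\CP$-name and the $\CP'$-name are at $\dbar$-distance at most $\eps/2$ outside a set of measure $\eps/2$. This gives the second.
\end{proof}

\subsection{Cutting orbits into blocks}
A {\em cutting} is a measurable set $F$ that meets almost every orbit. It divides almost every orbit into finite intervals, called {\em blocks}, which begin at the points of $F$.

\begin{lemma}\label{lem:cut}
Let $\ell\ge2$ and let $E\subset\Omega$ be measurable. There is a cutting $F$ into blocks of lengths $\ell$ and $\ell+1$ such that the blocks of length $\ell+1$ have total measure at most $\eps$, and $\mu(F\setminus E)\le\mu(\Omega\setminus E)/\ell$.
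\end{lemma}
\begin{proof}
Rokhlin's lemma, applied in each ergodic component, gives a cutting into blocks of length at least $\ell(\ell+1)/\eps$. Subdivide each of them into blocks of length $\ell$ and fewer than $\ell$ blocks of length $\ell+1$. Call the resulting cutting $F_0$. The sets $T^jF_0$, $0\le j<\ell$, are disjoint, so one of them satisfies the last requirement.
\end{proof}

\section{Low complexity forces few names}\label{sec:lower}

\begin{prop}\label{prop:lower}
Suppose that $X$ carries $T$ up to Kakutani equivalence. Then there is $\theta>1$ such that, for all $\CP$ and $\eps$,
$$
K_T^{\fbar}(\lfloor N/\theta\rfloor,\CP,\eps)=O\big(P_X(N)/N\big)\qquad\text{as }N\to\infty.
$$
If the equivalence is even, this holds for every $\theta>1$. If it is an isomorphism, this holds for every $\theta>1$ with $\sbar$ in place of $\fbar$.
\end{prop}

The factor $1/N$ comes from a count of first occurrences that is familiar in text compression; see for example~\cite{KNP}.

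\begin{lemma}\label{lem:dictionary}
Let $\nu$ be an ergodic measure on $X$ and let $1\le h<N$. There is a set of at most $1+P_X(N)/h$ words of length $N$ whose subwords include all words of length $N-h$ that have positive measure.
\end{lemma}
\begin{proof}
Take $x\in X$ such that $x_{[0,\infty)}$ contains every word of positive measure. Call $i\ge0$ {\em new} if $x_{[i,i+N-h)}$ does not occur at a position in $[0,i)$. Put $i_0=0$, and let $i_{s+1}$ be the least new position that is at least $i_s+h$, as long as there is one. The words $x_{[i_s,i_s+N)}$ contain all the required subwords.

If $s\ge1$ and $i_s-h<j\le i_s$, then $x_{[j,j+N)}$ contains the new occurrence at $i_s$, so it does not occur at a position in $[0,j)$. These intervals of $j$ are disjoint and have $h$ elements each. Hence there are at most $P_X(N)/h$ indices $s\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
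Summing over components, we may assume that $T$ is ergodic. Let $\varphi\colon A\to B$ be an isomorphism from $T_A$ to an induced map of $(X,\sigma,\nu)$. We prove the bound for every $\theta>\theta_0:=\mu(A)/\nu(B)$.

For $x\in B$, let $w(x)$ be the $\CP$-name of $\varphi^{-1}x$ up to, and not including, its first return to $A$. For $x\notin B$, let $w(x)$ be the empty word. By Kac's formula, $\int|w|\,d\nu=1/\theta_0$. Fix $\theta'\in(\theta_0,\theta)$, and fix $\eta>0$ with $\theta'(1/\theta_0-\eta)>1$ and $\eta\theta'\le\eps/2$. By truncating $w$ and approximating by cylinder sets, we find $R$ and a word $w'(x)$, depending only on $x_{[-R,R]}$, such that
$$
\int_{\{w\ne w'\}}\big(|w|+|w'|\big)\,d\nu<\eta .
$$

Put $n=\lfloor N/\theta\rfloor$ and $m=\lfloor\theta'n\rfloor$. Given $\omega\in\Omega$, let $\tau\ge0$ be its first entry time to $A$, let $v$ be its name of length $\tau$, and let $x=\varphi(T^\tau\omega)$. Consider
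$$
y=v\,w(x)w(\sigma x)\cdots w(\sigma^{m-1}x),\qquad y'=w'(x)w'(\sigma x)\cdots w'(\sigma^{m-1}x).
$$
The word $y$ is a $\CP$-name of $\omega$. By the ergodic theorem, for almost every $\omega$ and all large $N$, both words have length at least $n$, and they have a match leaving at most $\eta m\le\eps n/2$ letters unmatched. By~\eqref{eq:drift}, their prefixes of length $n$ are then at $\fbar$-distance at most $\eps/2$. For large $N$, this holds on a set of measure at least $1-\eps$.

The word $y'$ is determined by $x_{[-R,m+R)}$, which almost surely has positive measure. Apply Lemma~\ref{lem:dictionary} with $h=N-m-2R$, which is comparable to $N$, and apply $w'$ along each of the resulting words. This gives $O(P_X(N)/N)$ words of length $O(n)$, one of which contains $y'$. The first statement of Lemma~\ref{lem:subwords} now gives the bound.

For an isomorphism, take $A=\Omega$ and $B=X$, and choose every $w'(x)$ to be a single letter. The two prefixes are then at $\dbar$-distance at most $\eps/2$, so the bound holds for $\sbar$.
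\end{proof}

\section{Rounding names}\label{sec:round}

\subsection{Overview}
Suppose that $K$ balls cover most names of length $k\ell$. We show that names of length $\ell$ can be rounded so that $k$ consecutive rounded names take only about $K$ values, with no exceptional set. The price is that a few blocks are left blank, which we indicate by the symbol $*$.

\begin{prop}\label{prop:round}
For $k\ge2$ and $0<\gamma<1$ there are $\eps>0$ and $C_0$ with the following property. Let $T$ be a system, $\CQ$ a partition, $\rho\in\{\dbar,\sbar,\fbar\}$, and $\ell\ge2$. Let $G$ be a set of words of length $\ell$ containing the $\CQ$-names of a set of measure at least $1-\eps$, and put $K=K_T^\rho(k\ell,\CQ,\eps)$. Then there are nonempty sets
$$
\CD\subset G,\quad|\CD|\le C_0K,\qquad\CR\subset(\CD\cup\{*\})^k,\quad|\CR|\le C_0K^{1+1/k},
$$
a cutting into blocks of lengths $\ell$ and $\ell+1$, and a measurable labeling of the blocks by $\CD\cup\{*\}$, such that:
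\begin{enumerate}[label=(\roman*)]
\item a block with label $c\in\CD$ has length $\ell$, and its name is within $\gamma$ of $c$ in the metric $\rho$;
\item the blocks labeled $*$ have total measure at most $\gamma$;
\item the labels of any $k$ consecutive blocks form an element of $\CR$.
\end{enumerate}
\end{prop}

The proof rests on the following lemma. It is a crude form of the sparse partition theorems of computer science, which originate in work of Awerbuch and Peleg~\cite{AP}; see~\cite{Fil} for much better bounds.

\begin{lemma}\label{lem:sparse}
Let $Z$ be a finite metric space that is the union of nonempty sets $B_1,\dots,B_N$ of diameter at most $r$, and let $h\ge1$ be an integer. There is a map $\psi\colon Z\to Z$, moving no point by more than $4^hr$, such that $|\psi(Z)|\le hN$ and $|\psi(B_i)|\le hN^{1/h}$ for every $i$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
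Put $h=k^2$ and $\eps=4^{-h}\gamma/(6k)$. Fix a cover by $K$ balls as in the definition of $K$. Let $E$ be the set of points whose name of length $k\ell$ lies in one of these balls and is a concatenation of $k$ words from $G$. Then $\mu(E)\ge1-(k+1)\eps$. Divide $E$ into at most $K$ nonempty measurable sets $E_i$, each having its names in a single ball.

For $0\le j<k$, let $B_{i,j}\subset G$ be the set of names of length $\ell$ of points of $T^{j\ell}E_i$. By~\eqref{eq:restrict}, its diameter is at most $6k\eps$. Apply Lemma~\ref{lem:sparse} to these at most $kK$ sets. The resulting map $\psi$ moves words by at most $\gamma$. Set
$$
\CD=\bigcup_{i,j}\psi(B_{i,j}),\qquad\CR=\bigcup_i\ \prod_{j=0}^{k-1}\big(\psi(B_{i,j})\cup\{*\}\big).
$$
Then $|\CD|\le hkK$ and $|\CR|\le K\big(2h(kK)^{1/h}\big)^k$. Since $h=k^2$, these are bounds of the required form.

Take the cutting given by Lemma~\ref{lem:cut} for $E$. Call a sequence of $k$ consecutive blocks a {\em window}. Call a window {\em bad} if its initial point is not in $E$, or if it contains a block of length $\ell+1$. The initial points of bad windows have measure at most $(k+1)\eps/\ell+k\eps/\ell$. So the bad windows cover measure at most $2k(2k+1)\eps\le\gamma$.

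Label a block $*$ if it belongs to some bad window. Any other block begins a window that is not bad, so its name $x$ lies in some $B_{i,0}$; label it $\psi(x)$. Then (i) and (ii) hold. All labels in a bad window are $*$. If a window is not bad and begins in $E_i$, then its $j$-th label lies in $\psi(B_{i,j})\cup\{*\}$. This proves (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}
Put $r_j=4^jr$. We define decreasing sets $Z_j\subset Z$ and sets $V_j\subset Z$ such that $|V_j|\le N^{1-j/h}$ and every point of $Z_j$ is within $r_j$ of $V_j$. Let $Z_0=Z$, and form $V_0$ by choosing one point from each $B_i$.

Given $Z_j$ and $V_j$, let $Z_{j+1}$ consist of those $x\in Z_j$ for which the closed ball of radius $2r_j$ about $x$ contains more than $N^{1/h}$ points of $V_j$. Let $V_{j+1}$ be a maximal subset of $Z_{j+1}$ with mutual distances greater than $4r_j$. The balls of radius $2r_j$ about its points are disjoint, so $|V_{j+1}|\le N^{-1/h}|V_j|$. By maximality, every point of $Z_{j+1}$ is within $r_{j+1}$ of $V_{j+1}$.

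Since $|V_{h-1}|\le N^{1/h}$, the set $Z_h$ is empty. For $x\in Z_j\setminus Z_{j+1}$, let $\psi(x)$ be a point of $V_j$ within $r_j$ of $x$. Then $|\psi(Z)|\le hN$. Suppose that $B_i\cap(Z_j\setminus Z_{j+1})$ contains a point $x$. The image of this set consists of points of $V_j$ within $r+r_j\le2r_j$ of $x$, and there are at most $N^{1/h}$ of them because $x\notin Z_{j+1}$. Summing over $0\le j<h$ completes the proof.\qed

\section{The construction}\label{sec:construction}

We build the model as a decreasing intersection of subshifts, with the markers and copied names that are customary in proofs of the Jewett--Krieger theorem~\cite{Kri,DGS}. Reordering orbits according to a match is a device from~\cite{ORW,Rud}. Long periodic stretches are used to keep the complexity low, as they are in~\cite{CJKS,CPR}.

\subsection{Stages}
\begin{definition}
A {\em frame} consists of a finite set $W$ of nonempty binary words, three distinct words $a,b,z\in W$ called {\em blanks}, an integer $q\ge1$, and a nonempty set $\CS\subset W^q$. We require that $|b|=|a|+1$ and that
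\begin{enumerate}[label=(F\arabic*)]
\item no point of $\{0,1\}^\Z$ has two different parsings into words of $W$;
\item $\CS$ is closed under replacing any entry by any blank.
\end{enumerate}
The subshift $Y$ of the frame consists of the bi-infinite concatenations of words of $W$ in which any $q$ consecutive words form an element of $\CS$.

A {\em stage} is a frame together with a system $T$ and a partition $\beta\colon\Omega\to\{0,1\}$, such that almost every bi-infinite $(T,\beta)$-name lies in $Y$ and has no $z$ in its parsing.
\end{definition}

Every system belongs to some stage. Take $a=10$, $b=100$, $z=1000$, $q=1$, and $\CS=W=\{a,b,z\}$. Then cut orbits into blocks of lengths $2$ and $3$, and write $a$ or $b$ on each block.

The next proposition passes from one stage to the next. We postpone its proof to Section~\ref{sec:step}.

\begin{prop}\label{prop:step}
Fix a stage, a metric $\rho\in\{\dbar,\sbar,\fbar\}$, a partition $\CP$, an integer $k\ge2$, and $0<\delta<1$. Let $\CQ=(\beta,\CP)$. There are $\eps,\gamma,C>0$ with the following property. Call $\ell$ {\em admissible} if $\ell\ge C$ and
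$$K:=K_T^\rho(k\ell,\CQ,\eps)\le\exp(\ell/C).$$
For every admissible $\ell$ there is a new stage, denoted with primes, such that:
\begin{enumerate}[label=(\arabic*)]
\item If $\rho\ne\fbar$, then $T'=T$. If $\rho=\fbar$, then $T'=\pi^{-1}T\pi$ for a measure preserving bijection $\pi$ that preserves every $T$-orbit, and $T'$ and $T$ induce the same map on the complement of a set $D$ with $\mu(D)\le\delta$.
\item $Y'\subset Y$, and each word of $W'$ contains every word of $\CL_k(Y)$.
\item $\mu(\beta'\ne\beta)\le\delta$, and outside a set of measure $\delta$ the partition $\CP$ agrees with a measurable function of the bi-infinite $(T',\beta')$-name.
\item On cylinders of length at most $k$, every invariant probability measure on $Y'$ is within $\delta$ of a convex combination of the laws of the $(T,\beta)$-names on $\Omega_1,\dots,\Omega_d$.
\item $P_{Y'}(\lfloor\gamma\ell\rfloor)\le C\ell K$.
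\item If $\rho\ne\sbar$, then $P_{Y'}((k-1)\ell)\le C\ell K^{1+1/k}$.
\end{enumerate}
\end{prop}

\subsection{Constructing the subshift}\label{sec:limit}
Fix $T$ and $\rho$, and an increasing sequence of partitions $\CP_k$ generating the $\sigma$-algebra of $\Omega$. Start from any stage $(Y_1,T_1,\beta_1)$ with $T_1=T$, and put $N_1=2$. For $k=2,3,\dots$, apply Proposition~\ref{prop:step} to the previous stage with the partition $\CP_k$, the integer $k$, and $\delta_k=2^{-k}/N_{k-1}$. A choice of admissible $\ell$ gives a stage $(Y_k,T_k,\beta_k)$. By (3), we can choose $N_k>N_{k-1}$ such that, outside a set of measure $2\delta_k$, the partition $\CP_k$ agrees with a function of the $(T_k,\beta_k)$-name on $[-N_k,N_k]$.

By (1), each $T_k$ has the ergodic components $\Omega_i$ and is isomorphic to $T$ on each of them. In particular, any hypothesis on the covering numbers of all partitions for $T$ holds for $T_k$ as well.

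\begin{prop}\label{prop:limit}
If an admissible $\ell$ is chosen at every step, then $X=\bigcap_kY_k$ is a model of $T$. It is a model up to isomorphism if $\rho\ne\fbar$, and up to even Kakutani equivalence if $\rho=\fbar$.
\end{prop}
\begin{proof}
Let $D_k$ be the set in (1) at step $k$, taken to be empty if $\rho\ne\fbar$. If none of $\omega$, $T_{k-1}\omega$, $T_k\omega$ lies in $D_k$, then $T_k\omega=T_{k-1}\omega$. Thus $\mu(T_k\ne T_{k-1})\le3\delta_k$, and the same bound holds for the inverses. So there are an invertible measure preserving map $S$ and a partition $\beta$ such that, for almost every $\omega$, we have $T_k\omega=S\omega$ and $\beta_k(\omega)=\beta(\omega)$ for all large $k$. The map $S$ preserves each $\Omega_i$, and $S=T$ if $\rho\ne\fbar$.

Let $A_j=\Omega\setminus\bigcup_{k>j}D_k$. All $T_k$ with $k\ge j$ induce the same map on $A_j$. So does $S$, because almost every finite piece of an $S$-orbit is a piece of a $T_k$-orbit for large $k$. Hence $S$ induces an ergodic map on $A_j\cap\Omega_i$. These sets increase to $\Omega_i$, so $S|_{\Omega_i}$ is ergodic. For large $j$ the set $A_j\cap\Omega_i$ has positive measure, and it witnesses an even Kakutani equivalence between $S|_{\Omega_i}$ and $T_j|_{\Omega_i}$. The latter is isomorphic to $T|_{\Omega_i}$.

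Let $\phi(\omega)$ be the bi-infinite $(S,\beta)$-name of $\omega$. It agrees with the $(T_k,\beta_k)$-name on $[-N_k,N_k]$ outside a set of measure at most
\begin{equation}\label{eq:names}
(2N_k+1)\sum_{j>k}4\delta_j\le12\cdot2^{-k}.
\end{equation}
Since the $Y_k$ are closed and decreasing, $\phi(\omega)\in X$ almost surely. Moreover, $\CP_k$ agrees with a function of $\phi$ outside a set whose measure tends to $0$. So $\phi$ generates the $\sigma$-algebra and is an isomorphism from $S$ to $(X,\sigma,\phi_*\mu)$. In particular, the laws $\nu_i$ of $\phi$ on the sets $\Omega_i$ are distinct ergodic measures.

By~\eqref{eq:names}, the law of the $(T_k,\beta_k)$-names on $\Omega_i$ converges weakly to $\nu_i$. It follows from (4) that every invariant probability measure on $X$ is a convex combination of $\nu_1,\dots,\nu_d$. Finally, by (2), every word of $\CL_k(X)\subset\CL_k(Y_{k-1})$ occurs with bounded gaps in every point of $Y_k$. Hence $X$ is minimal.
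\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:step}
Put $\gamma=\delta/20$, and take $\eps$ and $C_0$ from Proposition~\ref{prop:round}. We enlarge $C$ finitely many times during the proof, always independently of $\ell$. This makes both $1/\ell$ and $(\log K)/\ell$ as small as we need.

Let $\lambda_i$ be the law of the $(T,\beta)$-names on $\Omega_i$. Call a point {\em typical} if it has the following two properties. Its bi-infinite $\beta$-name lies in $Y$ and has no $z$ in its parsing. For some $i$, every word $v$ of length at most $k$ has frequency within $\gamma$ of $\lambda_i([v])$ in its $\beta$-name of length $\ell$.

Let $G$ be the set of $\CQ$-names of length $\ell$ of typical points. By the ergodic theorem, Proposition~\ref{prop:round} applies when $\ell$ is large. It gives sets $\CD$ and $\CR$ and a labeled cutting. For each $c\in\CD$, fix a typical point $\omega_c$ with name $c$.

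\medskip\noindent{\em Step 1: aligning the blocks with their labels.}
If $\rho\ne\fbar$, put $T'=T$. Suppose that $\rho=\fbar$. For a block with initial point $\omega$, name $x$, and label $c\in\CD$, choose a match $(i_s,j_s)$ between $x$ and $c$ of size at least $(1-\gamma)\ell$. Extend $i_s\mapsto j_s$ to a permutation $g$ of $\{0,\dots,\ell-1\}$. Make these choices depend only on $(x,c)$, and set $\pi(T^i\omega)=T^{g(i)}\omega$. On blocks labeled $*$, let $\pi$ be the identity.

The map $\pi$ preserves $\mu$. The map $T'=\pi^{-1}T\pi$ traverses the same blocks as $T$ in the same order, but the point $T^{i_s}\omega$ now occupies position $j_s$ of its block. Let $D$ be the set of unmatched points in the blocks with labels in $\CD$. Then $\mu(D)\le\gamma$, and the points outside $D$ are visited in the same order by $T$ and $T'$. This proves (1).

From now on, positions in a block refer to $T'$. Call an integer $t$ an {\em offset} if $|t|\le\gamma\ell$ in the case $\rho=\sbar$, and if $t=0$ in the other two cases. To each block with label $c\in\CD$ we can measurably assign an offset $t$ such that
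\begin{equation}\label{eq:align}
\text{$\CQ$ equals $c_i$ at position $i+t$ of the block, for at least $(1-\gamma)\ell$ values of $i$.}
\end{equation}

\medskip\noindent{\em Step 2: the new words.}
Call a finite sequence of words of $W$ {\em legal} if it occurs consecutively in the parsing of a point of $Y$. A bi-infinite concatenation of legal sequences, separated by strings of at least $q$ blanks, lies in $Y$. Indeed, $q$ consecutive words meet at most one of the legal sequences, so they form an element of $\CS$ by (F2).

Enlarge $\CD$ to $\CD^+$ by adding three new symbols $\mathsf a,\mathsf b,\mathsf z$. For each of them, let $\omega_c$ be any typical point. We use four ingredients, all concatenations of words of $W$.
\begin{itemize}
\item The {\em list} $H$ consists of all legal sequences of $k$ words, each preceded by $a^q$, followed by a final $a^q$.
\item The {\em tags} $\tau_c$, $c\in\CD^+$, are distinct sequences of $\lceil\log_2|\CD^+|\rceil$ words from $\{a,b\}$.
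\item The {\em body} $B_c$ consists of those words in the parsing of the $(T,\beta)$-name of $\omega_c$ that lie within the positions $[5\gamma\ell,(1-5\gamma)\ell]$. Let $s_c$ be the position at which it starts.
\item A {\em filler} is a word $a^ib^j$ with $i,j\ge q$ and with $|a^i|,|b^j|\ge\gamma\ell$.
\end{itemize}
Since $|\CD^+|\le C_0K+3$, we may assume that
$$
|z^{k+1}H\tau_c|\le\gamma\ell\qquad\text{and}\qquad|B_c|\ge(1-11\gamma)\ell.
$$
Since $|b|=|a|+1$, we may also assume that every integer $f\ge3\gamma\ell$ is the length of a filler. Fix one filler of each such length. For $c\in\CD^+$, an offset $t$, and $L\in\{\ell,\ell+1\}$, define
$$
w(c,t,L)=z^{k+1}\,F\,H\,\tau_c\,B_c\,F'.
$$
Here the fillers $F,F'$ are chosen so that $B_c$ starts at position $s_c+t$ and the total length is $L$. Both required lengths are at least $3\gamma\ell$.

Let $W'$ consist of the words $w(c,t,\ell)$, for $c\in\CD$ and offsets $t$, together with the new blanks
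$$a'=w(\mathsf a,0,\ell),\qquad b'=w(\mathsf b,0,\ell+1),\qquad z'=w(\mathsf z,0,\ell).$$
By (F1), each of these words has only one decomposition into words of $W$. In this decomposition, $F$ ends at the first place where $b$ is followed by $a$. So the word determines $|F|$ and $\tau_c$, and hence $c$ and $t$.

Any parsing into words of $W'$ refines to the unique parsing into words of $W$. In the latter, $k+1$ consecutive copies of $z$ occur exactly at the beginnings of the words of $W'$. Thus $W'$ satisfies (F1).

Put $q'=k$. Let $\CS'$ consist of the $k$-tuples obtained from elements of $\CR$ by replacing each $*$ by a new blank, and each $c\in\CD$ either by a new blank or by some $w(c,t,\ell)$. Then (F2) holds. In any concatenation of words of $W'$, the bodies and the legal sequences in the lists are separated by at least $q$ old blanks. Hence $Y'\subset Y$. The list $H$ contains every word of $\CL_k(Y)$, and this proves (2).

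\medskip\noindent{\em Step 3: the new partition.}
Define $\beta'$ by writing $w(c,t,\ell)$ along each block with label $c$ and offset $t$. Along a block labeled $*$, write $a'$ or $b'$ according to its length. By Proposition~\ref{prop:round}(iii), the $(T',\beta')$-names lie in $Y'$. They do not use $z'$, so we have a stage.

On a block with label $c\in\CD$, the partitions $\beta$ and $\beta'$ agree at every position of the body at which the equality in~\eqref{eq:align} holds. So they differ in at most $12\gamma\ell$ positions. Adding the blocks labeled $*$ gives $\mu(\beta'\ne\beta)\le13\gamma$. The $(T',\beta')$-name determines the blocks, labels, and offsets, and does so measurably, since the unique parsing of a point of $Y'$ depends continuously on that point. By~\eqref{eq:align}, the name therefore determines $\CP$ outside a set of measure $2\gamma$. This proves (3).

Consider a word $w(c,t,L)$ in the parsing of a point of $Y'$. It shares the subword $B_c$ with the $\beta$-name of length $\ell$ of the typical point $\omega_c$. So for large $\ell$ there is an $i$ such that, for every $v$ with $|v|\le k$, the proportion of its positions at which $v$ begins is within $13\gamma$ of $\lambda_i([v])$. Thus along every sufficiently long segment of every point of $Y'$, the vector of these frequencies is within $\delta$ of the convex hull of the vectors given by $\lambda_1,\dots,\lambda_d$. Integrating against an invariant measure proves (4).

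\medskip\noindent{\em Step 4: counting words.}
Put $m=\lfloor\gamma\ell\rfloor$, and call the two parts $a^i$ and $b^j$ of a filler {\em runs}. Every run has length at least $m$. In a point of $Y'$, a run of $a$'s is followed immediately by a run of $b$'s. A run of $b$'s is followed by $z^{k+1}$ or by some $H\tau_cB_c$, and then by a run of $a$'s.

Extend each of these $|\CD^+|+2$ transitions by $m$ letters into the runs on either side. This gives $|\CD^+|+2$ words of length at most $3\ell$, and they do not depend on the offsets. Any word of $\CL_m(Y')$ lies in one of them or inside a run. Hence
$$
P_{Y'}(m)\le3\ell(C_0K+5)+|a|+|b|,
$$
which gives (5).

If $\rho\ne\sbar$, then the only offset is $0$, so $|\CS'|\le4^k|\CR|$. A word of length $(k-1)\ell$ in $Y'$ lies within $k$ consecutive words of $W'$ and starts in the first of them. Hence
$$
P_{Y'}((k-1)\ell)\le(\ell+1)\,4^kC_0K^{1+1/k},
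$$
which gives (6).\qed

\section{Proofs of Theorems~\ref{thm:kak},~\ref{thm:iso}, and~\ref{thm:rate}}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:kak} and~\ref{thm:iso}]
With $\rho=\fbar$ or $\rho=\sbar$ as appropriate, Proposition~\ref{prop:lower} gives
$$
e_\rho(T,u)\le c(X,u)\,\limsup_{N\to\infty}\frac{u(N)}{u(\lfloor N/\theta\rfloor)}.
$$
The last factor is at most $\theta$ for every scale, and it equals $1$ for a slowly varying scale. Letting $\theta\to1$ in the case of an even equivalence or an isomorphism, we obtain all of the lower bounds. The last sentence of Theorem~\ref{thm:iso} follows from~\eqref{eq:compare}.

For the models, take $\rho=\fbar$ in Theorem~\ref{thm:kak}. In Theorem~\ref{thm:iso}, take $\rho=\sbar$ if $u$ is slowly varying and $\rho=\dbar$ otherwise. Put $\kappa=e_\rho(T,u)<\infty$, and run the construction of Section~\ref{sec:limit}.

At step $k$ we are given $\CQ,\eps,\gamma$, and $C$. There are arbitrarily large $n$ with
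$$\log K^\rho_{T_{k-1}}(n,\CQ,\eps/6)\le(\kappa+1/k)\,u(n).$$
Put $\ell=\lfloor n/k\rfloor$. By~\eqref{eq:mono} we have $\log K\le(\kappa+1/k)u(n)=o(\ell)$, so $\ell$ is admissible when $n$ is large.

If $\rho\ne\sbar$, put $m_k=(k-1)\ell$. We use part (6) of Proposition~\ref{prop:step}, together with $u(n)/u(m_k)\le n/m_k\to k/(k-1)$ as $n\to\infty$. If $\rho=\sbar$, put $m_k=\lfloor\gamma\ell\rfloor$. We use part (5), together with $u(n)/u(m_k)\to1$. In either case, a large enough $n$ gives $m_k\ge k$ and
$$
\frac{\log\big(P_{Y_k}(m_k)/m_k\big)}{u(m_k)}\le\frac{k+1}{k-1}\Big(\kappa+\frac1k\Big)+\frac1k .
$$
The model $X$ of Proposition~\ref{prop:limit} is contained in every $Y_k$, so $c(X,u)\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Necessity follows from Proposition~\ref{prop:lower}, since $p_N=O(p_{\lfloor N/\theta\rfloor})$.

For sufficiency, run the construction with $\rho=\fbar$ or $\rho=\sbar$. At step $k$, for any $0<\eta<1$, condition~\eqref{eq:rate} provides arbitrarily large $n$ with $nK^\rho_{T_{k-1}}(n,\CQ,\eps/6)\le\eta p_n$. Put $\ell=\lfloor n/k\rfloor$ and $m_k=\lfloor\gamma\ell\rfloor$. Since $p_n$ grows at most polynomially, $\ell$ is admissible for large $n$. By~\eqref{eq:mono} and part (5) of Proposition~\ref{prop:step},
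$$P_{Y_k}(m_k)\le C\eta p_n\le C'\eta\,p_{m_k},$$
where $C'$ does not depend on $\eta$ or $n$. Choose $\eta\le1/(kC')$, and then choose $n$ with $m_k\ge k$. Proposition~\ref{prop:limit} gives the required model.
\end{proof}

\section{New classes at every scale}\label{sec:every}

\subsection{Words that match badly}
The induction in this section follows the pattern of Feldman's argument~\cite{Fel}. We replace his periodic words by random ones (compare~\cite{Rot}), which allows us to prescribe their number.

Let $\Lambda(y,y')$ be the largest size of a match between $y$ and $y'$. Put $\gamma_k=2^{-k-4}$ and $\alpha_k=2\sum_{j<k}\gamma_j\le1/4$. For each $k\ge0$ we construct a list of $r_k$ words of length $L_k$, the {\em $k$-words}, such that $\gamma_k\log_2r_k\ge1$ and
\begin{equation}\label{eq:sep}
\Lambda(y,y')\le\alpha_k(|y|+|y'|)+\gamma_kL_k
\end{equation}
whenever $y$ and $y'$ are subwords of $k$-words with different indices. The $0$-words are $r_0=2^{16}$ distinct letters.

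\begin{lemma}\label{lem:blocks}
Assume~\eqref{eq:sep}. Let $y,y'$ be subwords of concatenations of $k$-words, and let $\zeta,\zeta'$ be the sequences of indices of the $k$-words that they meet. Put $\Gamma=\gamma_k(|y|+|y'|+4L_k)$. If a match between $y$ and $y'$ has size $M$ and leaves $U$ letters unmatched in total, then
$$
M\le L_k\Lambda(\zeta,\zeta')+\min\big\{\alpha_k(|y|+|y'|)+\Gamma,\ U/2+2\Gamma\big\}.
$$
\end{lemma}
\begin{proof}
Group the matched pairs according to the two occurrences of $k$-words in which they lie. Each group is an interval of the match, and there are at most $|\zeta|+|\zeta'|\le(|y|+|y'|)/L_k+4$ groups.

Regard the groups that join equal indices as the edges of a bipartite graph. Disjoint edges form a match between $\zeta$ and $\zeta'$. By K\"onig's theorem, at most $\Lambda(\zeta,\zeta')$ vertices suffice to meet all edges. So these groups contain at most $L_k\Lambda(\zeta,\zeta')$ pairs.

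Let $M'$ be the number of remaining pairs. Their groups span disjoint subwords of total length at most $2M'+U$. Summing~\eqref{eq:sep} over them gives $M'\le\alpha_k(2M'+U)+\Gamma$. The two bounds follow from $2M'+U\le|y|+|y'|$ and from $\alpha_k\le1/4$.
\end{proof}

Given the $k$-words, take a large $N\ge32$ and set
$$L_{k+1}=NL_k,\qquad r_{k+1}=\lceil\exp u(L_{k+1})\rceil.$$
As $N\to\infty$ we have $r_{k+1}\to\infty$ and $\log r_{k+1}=o(N)$. We claim that for large $N$ there are sequences $\xi^i\in\{1,\dots,r_k\}^N$, $1\le i\le r_{k+1}$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each symbol has frequency at most $2/r_k$ in each $\xi^i$.
\item If $i\ne i'$, then all subwords $\zeta$ of $\xi^i$ and $\zeta'$ of $\xi^{i'}$ satisfy
$$\Lambda(\zeta,\zeta')\le\gamma_k(|\zeta|+|\zeta'|)+\gamma_{k+1}N/2.$$
\item For each $j\ge1$, at most a proportion $(2^{22}/r_k)^j$ of the quadruples $(i,s,i',s')$, with $0\le s,s'<N$, satisfy both $i\ne i'$ and
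$$\Lambda\big(\xi^i_{[s,s+10j)},\,\xi^{i'}_{[s',s'+10j)}\big)\ge j.$$
Here the intervals are truncated at $N$.
\end{enumerate}
Choose all symbols independently and uniformly. By Hoeffding's inequality, (a) fails with probability tending to $0$. For subwords at fixed positions in two different sequences, a union bound over the sets of matched positions gives
$$\mathbb P\big(\Lambda(\zeta,\zeta')\ge j\big)\le2^{|\zeta|+|\zeta'|}r_k^{-j}.$$
Since $r_k^{\gamma_k}\ge2$, property (b) fails with probability at most $r_{k+1}^2N^4r_k^{-\gamma_{k+1}N/2}$, which tends to $0$. By Markov's inequality, (c) fails with probability at most $\sum_j4^{-j}=1/3$. This proves the claim.

Define the $i$-th $(k+1)$-word by substituting the $k$-words into $\xi^i$. By Lemma~\ref{lem:blocks} and (b), subwords of $(k+1)$-words with different indices satisfy
$$
\Lambda(y,y')\le(\alpha_k+2\gamma_k)(|y|+|y'|)+8\gamma_kL_k+\gamma_{k+1}L_{k+1}/2.
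$$
Since $N\ge32$, this gives~\eqref{eq:sep} for $k+1$.

\subsection{Proof of Theorem~\ref{thm:every}}\label{sec:system}
Let $\Omega$ be the space of bi-infinite sequences of letters equipped, for every $k$, with a parsing into $k$-words, where each $(k+1)$-word is subdivided as in its definition. This is a nonempty compact space. Let $T$ be the shift, and let $\mu$ be any ergodic measure.

For each $k$, the space is divided into $r_k$ Rokhlin towers of height $L_k$. By (a), each has measure at most $2/r_k$. The partitions into levels increase with $k$. They generate the $\sigma$-algebra, because the distance from the origin to the ends of its $k$-word tends to infinity in probability.

For the upper bounds, fix $\CP$ and $\eps$. For large $k$, the partition $\CP$ agrees outside a set of measure $\eps^2/4$ with a partition $\CP'$ that is constant on the levels. Every $\CP'$-name of length $L_k$ lies in one of $r_k^2$ words of length $2L_k$. Outside a set of measure $\eps/2$, the $\CP'$-name of length $\lfloor\eps L_k/2\rfloor$ lies in one of $r_k$ words of length $L_k$. By Lemma~\ref{lem:subwords}, the first fact gives $e_{\sbar}(T,u)\le2$. The second gives $e_{\sbar}(T,u)\le1$ if $u$ is slowly varying.

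For the lower bound, let $\CP$ be the letter at the origin and let $\eps<1/10$. Let $k$ be so large that $20\gamma_k\le\eps$, and let $L_k/2\le n\le L_{k+1}/2$. Put
$$K=K_T^{\fbar}(n,\CP,\eps),\qquad j=\lceil(1-5\eps)n/L_k\rceil.$$
Let $E$ be the set of points for which $[0,n)$ lies in a single $(k+1)$-word. Then $\mu(E)\ge1/2$, so $K$ balls of radius $\eps$ cover the names of a subset of $E$ of measure at least $1/4$. By the Cauchy--Schwarz inequality, the set of pairs in $E\times E$ whose names are at $\fbar$-distance at most $2\eps$ has measure at least $1/(16K)$.

For such a pair, Lemma~\ref{lem:blocks} applies with $M\ge(1-2\eps)n$, $U\le4\eps n$, and $\Gamma\le10\gamma_kn$. It gives $\Lambda(\zeta,\zeta')\ge j$. Also $|\zeta|,|\zeta'|\le5n/L_k\le10j$. The origin lies in the $s$-th $k$-word of the $i$-th $(k+1)$-word with probability at most $2/(r_{k+1}N)$, where $N=L_{k+1}/L_k$. Separating the cases $i=i'$ and $i\ne i'$ and using (c), we obtain
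$$
\frac1{16K}\le\frac4{r_{k+1}}+4\Big(\frac{2^{22}}{r_k}\Big)^{j}.
$$
For large $k$ we have $\log r_{k+1}\ge u(n)$. Since $u$ is a scale, we also have
$$j\log r_k\ge(1-5\eps)\max\{1,n/L_k\}\,u(L_k)\ge(1-5\eps)\,u(n).$$
Since $r_k\to\infty$, it follows that $\liminf_n\log K_T^{\fbar}(n,\CP,\eps)/u(n)\ge1-5\eps$. Hence $e_{\fbar}(T,u)\ge1$.\qed

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
Choose a slowly varying scale with $\exp(2u(n))\le p_n/n$ for large $n$. One can take $u(n)=g(\log n)$, where $g$ is concave and increases to infinity slowly enough. Then $c(X,u)\le1$ implies that $\liminf P_X(n)/p_n=0$ and that $X$ has zero entropy.

In a rank one system, any partition is approximated by the levels of a single tower of arbitrarily large height $L$ and of measure close to $1$. Lemma~\ref{lem:subwords}, with $r=1$ and $n=\lfloor\eps L/4\rfloor$, gives $e_{\sbar}(T,u)=0$. So (i) follows from Theorem~\ref{thm:iso}.

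For (ii), apply Theorem~\ref{thm:iso} to the disjoint union of an irrational rotation and the system of Theorem~\ref{thm:every}. The covering numbers of the rotation are bounded in $n$~\cite{Fer2}, so the union has $e_{\sbar}\le1$. The second component is not loosely Bernoulli, because in zero entropy that property means that $K^{\fbar}(n,\CP,\eps)=1$ for all large $n$.
\end{proof}

Ratner defined her invariant for flows. Matches are replaced by {\em $\eps$-matchings}: increasing maps between subsets of $[0,R]$ of measure greater than $(1-\eps)R$, with derivative within $\eps$ of $1$, that respect the partition. She proved that the invariant can be computed along any increasing generating sequence of partitions, and that for slowly varying $u$ it is unchanged by time changes; see~\cite{Rat81} or~\cite[Section 2]{KVW}.

For the suspension of an ergodic $T$ under the constant function $1$, her invariant equals $e_{\fbar}(T,u)$. To see this, use products of partitions of $\Omega$ and of $[0,1)$. A match of $T$-names gives a matching of flow orbits, by translating matched fibers onto one another. Conversely, given an $\eps$-matching, join two fibers whenever a point of one is matched with a point of the other. Each fiber accounts for matched time at most $1/(1-\eps)$. So K\"onig's theorem gives at least $(1-\eps)^2R$ disjoint joined pairs, and these form a match of $T$-names. Consequently, for slowly varying $u$, every special flow over $T$ has Ratner invariant $e_{\fbar}(T,u)$.

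Problem~1 of~\cite{KVW} allows any non-decreasing slowly varying $u\to\infty$, which we may take to be positive. For each $\eta>0$, such a function satisfies $u(n)\le(1+\eta)(n/m)u(m)$ whenever $n\ge m$ and $m$ is large, and also $u(n)=o(n)$. It is therefore asymptotic to the scale $n\min_{m\le n}u(m)/m$. Suspending the system that Theorem~\ref{thm:every} provides for this scale gives a flow whose invariant at $u$ equals $1$. This solves the problem.

\begin{proof}[Proof of Corollary~\ref{cor:unip}]
The systems over which an ergodic flow can be represented as a special flow form one Kakutani class~\cite{Kak}. By~\cite[Theorem 1.1]{KVW}, the flow has Ratner invariant $GR(U)-3$ at the scale $\log$. Now apply Theorem~\ref{thm:kak}. For the $k$-th power of the horocycle flow, $GR(U)=3k$.
\end{proof}

\section*{Appendix: the upper growth rate}

Covering numbers, even if they are small for all $n$, give no bound on the upper growth rate of the complexity of a model. The reason is that they ignore exceptional sets whose measures tend to zero without being summable.

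\begin{prop*}
For every scale $u$ there is an ergodic system $T$ such that $\sup_nK_T^{\sbar}(n,\CP,\eps)<\infty$ for all $\CP$ and $\eps$, while every subshift that carries $T$ up to isomorphism satisfies
$$\limsup_{n\to\infty}\frac{\log(P_X(n)/n)}{u(n)}=\infty.$$
\end{prop*}
\begin{proof}
For $k\ge2$ we define a binary word $w_k$ of length $L_k$, starting with $w_2=0$. Write $\overline w_k$ for its letterwise complement. Choose $m_k$ with
$$m_k\ge k\big(u(m_kL_k)+\log(m_kL_k)\big).$$
Let $\zeta_k$ be the concatenation of all binary words of length $m_k$. Obtain $w_{k+1}$ from $\zeta_k0^{(k-1)|\zeta_k|}$ by substituting $w_k$ for $0$ and $\overline w_k$ for $1$. Form an ergodic system as in Section~\ref{sec:system}, with $k$-words $w_k$ and $\overline w_k$.

Let $E_k$ be the event that the origin lies in the initial fraction $1/k$ of its $(k+1)$-word. The positions of the successive $k$-words containing the origin, each within the next, are independent and uniform. So the $E_k$ are independent, and $\mu(E_k)=1/k$.

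Fix $\CP$ and $\eps$, and let $L_k\le n<L_{k+1}$ with $k$ large. Approximate $\CP$ by a partition that reads a fixed word $y_0$ along $w_k$ and a fixed word $y_1$ along $\overline w_k$. After a change on $E_k$, it reads a power of $y_0$ along $w_{k+1}$ and a power of $y_1$ along $\overline w_{k+1}$. Its names of length $n$ then lie in the four words $y_i^{\,j}y_{i'}^{\,j}$ with $j=\lceil n/L_k\rceil$, which have length at most $4n$. By Lemma~\ref{lem:subwords}, $K_T^{\sbar}(n,\CP,\eps)\le4\lceil8/\eps\rceil$.

Now suppose that $T$ is isomorphic to $(X,\sigma,\nu)$. For some $R$, a function of the coordinates $[-R,R]$ in $X$ gives the letter at the origin correctly outside a set $D$ with $\mu(D)<1/100$. The functions $1_{E_k}-1/k$ are orthogonal, so Bessel's inequality gives
$$\sum_k\frac1k\big(\mu(D\mid E_k)-\mu(D)\big)^2<\infty.$$
Hence $\mu(D\mid E_k)<1/50$ for infinitely many $k$.

For such a $k$, there is a passage of an orbit through $E_k$ along which the proportion of errors is less than $1/50$. This passage consists of $2^{m_k}$ pieces of length $m_kL_k$, one for each binary word of length $m_k$. At least half of the pieces have a proportion of errors at most $1/25$. If two of these pieces are decoded from the same word of $X$, then their binary words are at $\dbar$-distance at most $2/25$, because $w_k$ and $\overline w_k$ differ in every position. A Hamming ball of this radius contains at most $2^{m_k/2}$ words. Therefore
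$$P_X(m_kL_k+2R)\ge2^{m_k/2-1},$$
and the choice of $m_k$ completes the proof.
\end{proof}

\end{document}
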